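\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}

\usepackage{tikz}
\title{A Kuratowski Theorem for Every Homotopy Constraint}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be any map from a compact surface $S$ to any space $X$. We prove that if a map from a graph to $X$ does not lift along $p$, up to homotopy, to an embedding in $S$, then this is witnessed by a subgraph whose size, up to subdivision, is bounded in terms of $S$ alone. For $p$ constant, this is the Kuratowski theorem for surfaces of Robertson and Seymour. For $p$ the identity, it is the setting of the homotopic Kuratowski theorem of Dubois. In general, it covers graphs labeled in arbitrary groups, which are not well-quasi-ordered. When $p$ kills boundedly many handles and crosscaps, our bound is quadratic in the Euler characteristic, which is optimal. For embeddings with prescribed homology, we bound the cycle rank of obstructions linearly in the genus, which is optimal too.
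\end{abstract}

\section{Introduction}\label{sec:intro}

We study embeddings of graphs whose homotopy class is only partly prescribed. A \emph{constraint} is a map $p$ from a compact connected surface $S$, orientable or not, with or without boundary, to a path-connected space $X$. A map $f$ from a graph $G$ to $X$ \emph{can be untangled along $p$} if there is an embedding $\varphi:G\to S$ such that $p\circ\varphi$ is homotopic to $f$. We call $\varphi$ a \emph{solution}. If $X$ is a point, every embedding is a solution. If $p$ is the identity, the solutions are the embeddings homotopic to $f$. These two extremes have Kuratowski theorems, due to Robertson and Seymour~\cite{GM8} and to Dubois~\cite{Dubois}. We show that every constraint has one.

The \emph{size} of $S$ is $3-\chi(S)$, that is, one plus its Euler genus plus its number of boundary curves. A subsurface is \emph{null} if $p$ sends all its closed curves to contractible ones. The \emph{null genus} of $p$ is the largest Euler genus of a connected null subsurface. As in~\cite{Dubois}, the \emph{topological} vertices of a graph are those of degree other than two.

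\begin{theorem}\label{thm:main}
There is a non-decreasing function $c$ with the following property. Let $p:S\to X$ be a constraint of null genus $k$ on a surface of size $s$. If $f:G\to X$ cannot be untangled along $p$, then the same holds for its restriction to a subgraph whose cycle rank and number of topological vertices are at most $c(k)\,s^2$.
\end{theorem}

Since $k<s$, each surface has a single finite list of graphs that contains, up to subdivision, the minimal obstructions of all constraints into all spaces. The exponent two is optimal, already for $k=0$:

\begin{theorem}[Appendix~\ref{app:lower}]\label{thm:lower}
For every $n\ge1$, there are a constraint on a planar surface of size $6n+1$ and a map that cannot be untangled along it, although its restriction to every subgraph with fewer than $n^2$ topological vertices can.
\end{theorem}

We single out two applications. The first replaces homotopy by homology, and uses a refinement of Theorem~\ref{thm:main} stated below. Two maps from $G$ to $S$ are \emph{homologous} if they induce the same map on $H_1(\cdot;\mathbb Z)$.

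\begin{corollary}[Appendix~\ref{app:cor}]\label{cor:homology}
If a map from a graph to the closed orientable surface of genus $g\ge1$ is not homologous to an embedding, then neither is its restriction to some subgraph of cycle rank $O(g)$. Cycle rank $g$ can be necessary.
\end{corollary}

The second concerns symmetric embeddings, such as those of a periodic net in a triply periodic surface. Its bound involves neither the group nor the genus of the host surface, and both may be infinite.

\begin{corollary}[Appendix~\ref{app:cor}]\label{cor:equivariant}
Let a discrete group act freely and properly on a $2$-manifold $\tilde S$, with quotient a compact connected surface of size $s$, and freely on a graph $\tilde G$, with finite quotient. If $\tilde G$ has no equivariant embedding in $\tilde S$, then neither does some invariant subgraph with at most $c(s)\,s^2$ orbits of topological vertices.
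\end{corollary}

Other constraints ask whether a map to a surface can be untangled once $h$ handles are added ($p$ pinches these handles), or whether a graph in a $3$-manifold is homotopic to an embedding in a given surface ($p$ is the inclusion).

Our function $c$ is not explicit, and at the two extremes the known bounds are sharper than ours. We leave open whether $c$ can be taken constant, and whether untangling with $h$ added handles has obstructions bounded in terms of $h$ alone.

\subsection{Related works}

For $X$ a point, finiteness of the obstructions was proved by Kuratowski~\cite{Kuratowski} for the sphere, by Archdeacon and Huneke~\cite{AH} for non-orientable surfaces, and by Robertson and Seymour~\cite{GM8} in general. Thomassen~\cite{Thomassen} and Mohar~\cite{Mohar} found shorter proofs. Seymour~\cite{Seymour} gave an explicit bound, and a recent preprint of Houdaigoui and Kawarabayashi~\cite{HK} gives $g^{2+o(1)}$ in Euler genus $g$.

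For $p$ the identity of an orientable surface, Colin de Verdi\`ere, Despr\'e, and Dubois~\cite{CDD} gave a polynomial-time algorithm, and Dubois~\cite{Dubois} showed that $72$ topological vertices suffice in every genus. Both works draw $G$ near a graph of loops that $f$ determines in $S$. For a general constraint there is no such graph, as the solutions for two subgraphs can lie in unrelated homotopy classes.

Up to homotopy, a map from $G$ to $X$ is a labeling of the oriented edges by $\pi_1(X)$, up to switching, also called a gain graph. When $p$ records which curves are one-sided, solutions are the orientation embeddings of signed graphs, whose obstructions in the projective plane were listed by Zaslavsky~\cite{Zaslavsky}. Geelen and Gerards~\cite{GG} started to extend graph minor theory to labels in a finite abelian group. For infinite groups, well-quasi-ordering fails, already for loops labeled $1,2,3,\dots$ in $\mathbb Z$, and natural classes have infinitely many excluded minors~\cite{DFP}. Embeddings with prescribed homology were studied for disjoint cycles by Meeks and Patrusky~\cite{MP} and by Edmonds~\cite{Edmonds}.

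Our treatment of the parts of $G$ with trivial labels adapts known ideas: the redrawing inside nested cycles of~\cite{Thomassen}, the classification of pieces into finitely many types of~\cite{Seymour,Mohar}, and their replacement as in kernelization~\cite{Meta}. Separators and families of homotopic cycles are also used in~\cite{HK}. The new difficulty lies in long cylinders with non-trivial labels. In another solution their cycles need not stay homotopic, so these cylinders cannot be shortened to a bounded length. They are the source of the second factor $s$ in Theorems~\ref{thm:main} and~\ref{thm:lower}.

\subsection{Overview}\label{sec:overview}

Fix a constraint $p:S\to X$ of null genus at most $k$, on a surface of size $s$. All untanglings are along $p$, and \emph{the constants in $O(\cdot)$ depend only on $k$}, unless stated otherwise. A connected subsurface is \emph{cyclic} if its fundamental group has cyclic image in $\pi_1(X)$. Let $\lambda$ be the least integer such that every cyclic subsurface has fewer than $\lambda$ boundary curves with non-contractible image, and $S$ does not contain $\lambda$ disjoint one-sided curves. Then $1\le\lambda\le s$ (Lemma~\ref{lem:genus}), so Theorem~\ref{thm:main} follows from:

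\begin{theorem}\label{thm:refined}
Every map that cannot be untangled has a restriction that cannot be untangled, to a subgraph whose cycle rank and number of topological vertices are $O(\lambda s)$.
\end{theorem}

A \emph{minor} of $G$ is obtained by deleting edges and vertices and contracting non-loop edges. It inherits a map to $X$, up to homotopy, and it has a solution if $G$ has one. We call $G$, with its map $f$, \emph{critical} if it has no solution but all its proper minors have one. We bound the number of edges of a critical graph $G$ in three steps.

A \emph{patch} is a planar subgraph $P$, without isolated vertices, on which $f$ is null-homotopic. Its \emph{boundary} $\partial P$ is the set of its vertices incident to an edge of $G$ outside $P$.

\begin{proposition}[Section~\ref{sec:patches}]\label{prop:patch}
There is $c_1=O(1)$ such that every patch $P$ of a critical graph has at most $c_1|\partial P|$ edges.
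\end{proposition}

The other two steps use a reference embedding. Take a solution for $G-e$, for some edge $e$, and route $e$ through a tube attached to $S$ next to its ends. This embeds $G$ in a surface $\Sigma$ of size $s+2$. Collapsing the tube to an arc, and extending $p$ over this arc, gives a map $q:\Sigma\to X$ with $q|_G\simeq f$. We view $G$ as a subset of $\Sigma$. A subgraph whose cycles are all contractible in $\Sigma$ lifts to the universal cover, so it is a patch, up to isolated vertices.

A \emph{bouquet} is a set of cycles of $G$, non-contractible in $\Sigma$, that share a vertex, the \emph{hub}, and are otherwise disjoint. A single such cycle is a bouquet, with any of its vertices as hub. A \emph{fan} is a bouquet whose cycles can be ordered so that any two consecutive ones bound a face of the bouquet that is an open disk. The union of these cycles and disks is its \emph{span}. A \emph{stack} is a set of disjoint fans whose spans lie in a common annulus of $\Sigma$.

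\begin{proposition}[Section~\ref{sec:parallel}]\label{prop:parallel}
In a critical graph, a fan or stack whose cycles have length at most $W$ has $O(\lambda)$ cycles, where the constant depends only on $k$ and $W$.
\end{proposition}

This is our key step. In a long stack, we find a long part bounded by two minimum cuts, joined by disjoint paths. We delete an edge of this part and take a solution. If the paths still cross one of the cycles from one side to the other, we slide the whole part into a thin annulus along this cycle, which untangles $G$. So they fail to do so at every cycle, and we show that this consumes handles, crosscaps, or boundary curves of a cyclic subsurface.

\begin{proposition}[Section~\ref{sec:cycles}]\label{prop:bouquets}
There is $W=O(1)$ such that every critical graph $G$ contains disjoint bouquets, with $m$ cycles in total, all of length at most $W$, such that $|E(G)|=O(m+s)$.
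\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Take a minimal subgraph $G'$ without solution. It has minimum degree at least two, so its number of topological vertices is at most twice its cycle rank. Contract non-loop edges for as long as there is still no solution. The resulting graph $G$ is critical and has the same cycle rank. So it suffices to prove that $m=O(\lambda s)$ in Proposition~\ref{prop:bouquets}.

View the cycles of the bouquets as loops. Those of the $i$th bouquet fall into $d_i$ classes of parallel loops (Section~\ref{sec:prelim}), and each class is a fan. No bouquet lies in a disk, so these classes do not depend on the other bouquets, and fans of distinct bouquets have disjoint spans. Let $I=\{i:d_i\ge6\}$. By Lemma~\ref{lem:euler},
\[
\sum_{i\in I}d_i\le3(|I|+s+2)\le\frac12\sum_{i\in I}d_i+3(s+2).
\]
So these bouquets consist of $O(s)$ fans, and have $O(\lambda s)$ cycles by Proposition~\ref{prop:parallel}.

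In each other bouquet, keep a largest fan, which has at least a fifth of its cycles. The kept fans are disjoint, so $O(s)$ of them consist of one-sided cycles. The spans of the others have disjoint annular neighborhoods, so these fans form $O(s)$ stacks, by Lemma~\ref{lem:euler}. By Proposition~\ref{prop:parallel} again, the kept fans have $O(\lambda s)$ cycles.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Diestel,MT,FM} for background on graphs and surfaces. Graphs are finite, except in Corollary~\ref{cor:equivariant}, and may have loops and multiple edges. Embeddings are piecewise linear and avoid the boundary of the surface. To \emph{cap} a boundary curve is to glue a disk along it.

A \emph{digon} of an embedded graph is a face that is an open disk bounded by two distinct edges. We call these edges \emph{parallel}, and extend this relation by transitivity. Each class can be ordered so that consecutive edges bound a digon. Two disjoint simple closed curves are \emph{parallel} if they bound an annulus. We use the following standard consequences of Euler's formula.

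\begin{lemma}\label{lem:euler}
On a surface of size $\sigma$, disjoint non-contractible simple closed curves fall into at most $3\sigma$ parallel classes. An embedded graph with $n$ vertices and no contractible loop has at most $3(n+\sigma)$ parallel classes of edges. If it is simple and bipartite, it has at most $2(n+\sigma)$ edges.
\end{lemma}

We write $C\cdot D$ for the intersection number of two closed curves modulo two. A cycle $C$ is one-sided if and only if $C\cdot C=1$. Assume that $C$ is two-sided, and that a connected subgraph disjoint from $C$ is joined to $C$ by two edges reaching it from different sides. Then the union of all these contains a cycle $D$ with $C\cdot D=1$.

\begin{lemma}\label{lem:triangular}
Let $C_1,D_1,\dots,C_m,D_m$ be closed curves on a possibly disconnected surface, with $C_i\cdot D_i=1$ for all $i$, and $D_i\cap C_j=\emptyset$ for all $i<j$. Then the total Euler genus is at least $m$.
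\end{lemma}

\begin{proof}
The matrix $(D_i\cdot C_j)$ is invertible, and the Euler genus is the rank of the intersection form.
\end{proof}

\begin{lemma}\label{lem:genus}
Disjoint null subsurfaces of $S$ have total Euler genus at most $k$. A cyclic subsurface has Euler genus at most $k+4$. Finally, $\lambda\le s$.
\end{lemma}

\begin{proof}
Joining two disjoint connected null subsurfaces by a band gives a null subsurface, and adds their Euler genera. This proves the first claim.

A cyclic subsurface of Euler genus $g>4$ contains an orientable subsurface $N$ with one boundary curve and Euler genus at least $g-2$. As $H_1(N;\mathbb Z)$ is free, the map from $\pi_1(N)$ to its cyclic image factors through $\mathbb Z$, and thus through the algebraic intersection number with some non-separating simple closed curve. Cutting $N$ along this curve gives a null subsurface of Euler genus at least $g-4$.

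Given a connected subsurface, add to it the components of its complement that are disks. The result has Euler characteristic at least $\chi(S)$, hence at most $s-1$ boundary curves, and these include all those with non-contractible image. Also, $S$ has at most $s-1$ disjoint one-sided curves.
\end{proof}

\section{Patches are linear in their boundaries}\label{sec:patches}

In this section we prove Proposition~\ref{prop:patch}. All patches are patches of critical graphs. When we consider a patch, we may deform $f$ so that it is constant on it.

\subsection{Redrawing}

\begin{lemma}\label{lem:replace}
Let $G=P\cup Q$ and $G'=P'\cup Q$, with $P\cap Q=P'\cap Q$. Let $f:G\to X$ and $f':G'\to X$ agree on $Q$, and send $P$ and $P'$ to a point $x$. Let $\varphi$ be a solution for $f'$, and $N$ a regular neighborhood of $\varphi(P')$. Then every embedding $\psi$ of $G$ that agrees with $\varphi$ on $Q$ and sends $P$ into $N$ is a solution for $f$.
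\end{lemma}

\begin{proof}
The set $N\cap\varphi(G')$ consists of $\varphi(P')$ and of short initial segments of edges of $Q$, the \emph{stubs}. We may assume that $f$ and $f'$ send the stubs to $x$. As $N$ deformation retracts onto this set, there is a deformation retraction $\rho$ of $N\cup\varphi(G')$ onto $\varphi(G')$ with $\rho(N)\subseteq N$. Then $p\psi\simeq p\rho\psi\simeq f'\varphi^{-1}\rho\psi=f$.
\end{proof}

\begin{lemma}\label{lem:two}
Every non-empty patch has at least two boundary vertices.
\end{lemma}

\begin{proof}
Otherwise, replace the patch by one of its vertices, the boundary vertex if there is one, and take a solution. Draw the patch next to this vertex, between two consecutive stubs. By Lemma~\ref{lem:replace}, this is a solution for $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nested}
Let a patch $P$ be embedded in the sphere. If disjoint cycles $C_0,\dots,C_{k+2}$ of $P$ bound closed disks $\Delta_0\subset\dots\subset\Delta_{k+2}$, then $\Delta_{k+2}$ meets $\partial P$.
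\end{lemma}

\begin{proof}
Assume otherwise. For $i=k+1,\dots,1$, rechoose $C_i$ so as to enlarge $\Delta_i$ as much as possible within the interior of $\Delta_{i+1}$. Let $P_i$ be the part of $P$ in the closed annulus between $C_i$ and $C_{i+1}$. A bridge of $C_i$ in $P_i$ that avoids $C_{i+1}$ would have at most one attachment, by maximality, contradicting Lemma~\ref{lem:two}. So $C_i$ has a single bridge $Y_i$ in $P_i$.

Take a solution for $G-e$, where $e$ is an edge of $C_0$. Assume that, for each $1\le i\le k+1$, the cycle $C_i$ is one-sided in this solution or $Y_i$ reaches it from both sides. Then $P_i$ contains a cycle $D_i$ with $C_i\cdot D_i=1$, and $D_i$ avoids $C_j$ for $j<i$. By Lemma~\ref{lem:triangular}, in reverse order, a regular neighborhood of $P-e$ has Euler genus greater than $k$. It is null, contradicting Lemma~\ref{lem:genus}.

So, for some $i$, deleting the part of $P$ interior to $\Delta_i$ frees a collar on one side of $C_i$. This collar is homeomorphic to $\Delta_i$ minus a small open disk avoiding $P$. So we can draw $P\cap\Delta_i$ in it. Lemma~\ref{lem:replace}, with $P'=C_i$, gives a solution for $G$, a contradiction.
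\end{proof}

\begin{lemma}\label{lem:treewidth}
A patch with $b$ boundary vertices has treewidth $O(\sqrt b)$.
\end{lemma}

\begin{proof}
A planar graph of treewidth $t$ contains a wall of side $\Omega(t)$~\cite{RST}. For $t$ large, this wall contains $\Omega(t^2)$ disjoint subwalls, each with $k+3$ disjoint nested cycles. In the sphere, the outer cycles of these subwalls bound disjoint disks containing them. By Lemma~\ref{lem:nested}, each of these disks contains a boundary vertex.
\end{proof}

\subsection{Frames}

Consider graphs with $b$ distinct \emph{roots}, numbered from $1$ to $b$. A \emph{rooted minor} is a minor obtained without deleting or merging roots. Robertson and Seymour proved that, in any infinite sequence of such graphs of bounded treewidth, some graph is a rooted minor of a later one~\cite{GM4}; this is also a special case of their theorem on labeled graphs~\cite{GM23}.

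A \emph{frame} is a closed surface, with at most $b$ components and total Euler genus at most $k$, together with an embedded bipartite graph $K$, one side of which consists of $b$ roots. The other vertices of $K$ are \emph{centers}. A rooted graph \emph{fits} in the frame if it has an embedding that sends each root to the root of $K$ with the same number, and otherwise avoids $K$.

\begin{lemma}\label{lem:frames}
Given $b$ and $k$, there is a finite set of frames such that rooted graphs fitting in the same frames of this set fit in the same frames altogether.
\end{lemma}

\begin{proof}
Simplify a frame by the following operations: delete a center of degree at most one; delete one of the two edges of a digon; delete one of two centers of degree two that lie on a common disk face of length four. This does not change which graphs fit. Indeed, given an embedding in the simpler frame, the deleted part can be restored as a point, a short pendant edge, or a close copy of an edge or path of $K$, and the result is homeomorphic to the original frame.

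Assume that no operation applies, and let $n$ be the number of centers of degree at least three. Deleting the centers of degree two creates no digon. Indeed, the centers deleted inside such a digon would be joined twice to its root, and an innermost one would give a digon of $K$. So Euler's formula gives $3n\le2(b+n+k)$, that is, $n\le2(b+k)$. If we suppress the centers of degree two instead, we create no disk face of length one and no digon, so at most $3(b+n+k)$ edges remain. Hence $K$ has bounded size, and there are finitely many such frames up to homeomorphism.
\end{proof}

\begin{lemma}\label{lem:finite}
The number of edges of a patch with $b$ boundary vertices is bounded in terms of $b$ and $k$.
\end{lemma}

\begin{proof}
Otherwise, take such patches $P_1,P_2,\dots$ with increasing numbers of edges, rooted at their boundaries. They may come from different critical graphs, and from different constraints of null genus at most $k$. By Lemma~\ref{lem:frames}, we may assume that they all fit in the same frames. By Lemma~\ref{lem:treewidth}, some $P_i$ is a proper rooted minor of some $P_j$.

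Write $G=P_j\cup Q$ for the critical graph containing $P_j$, with $P_j\cap Q=\partial P_j$. Then $P_i\cup Q$ is a proper minor of $G$, whose map is constant on $P_i$. Take a solution for it, and a regular neighborhood $N$ of $P_i$. By Lemmas~\ref{lem:two} and~\ref{lem:genus}, $N$ has at most $b$ components and total Euler genus at most $k$. Cap each boundary curve of $N$, put a center in each cap, and extend the stubs radially to the centers. This is a frame in which $P_i$ fits. So $P_j$ fits too, and we can push it radially out of the caps, into $N$. Lemma~\ref{lem:replace} gives a solution for $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
For real $b\ge1$, let $\nu(b)$ be the largest number of edges of a patch with at most $b$ boundary vertices, over all constraints of null genus at most $k$. It is finite by Lemma~\ref{lem:finite}. By Lemma~\ref{lem:treewidth}, for some $\alpha=O(1)$, such a patch has a separation of order at most $\alpha\sqrt b$ with at most $2b/3$ boundary vertices strictly on each side. Both sides are patches, up to isolated vertices. So $\nu(b)\le\nu(b_1)+\nu(b_2)$, where $b_1=\beta b+\alpha\sqrt b$ and $b_2=(1-\beta)b+\alpha\sqrt b$, for some $\beta\in[1/3,2/3]$.

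Let $\theta(b)=b-6\alpha\sqrt b$. As $\sqrt\beta+\sqrt{1-\beta}\ge4/3$, we have $\theta(b_1)+\theta(b_2)\le\theta(b)$. Choose $b_0=O(1)$ such that $\theta(b)\ge1$ and $2b/3+\alpha\sqrt b\le3b/4$ for all $b\ge b_0$. Then $\nu(b)\le\nu(3b_0)\theta(b)$ for $b_0\le b\le3b_0$, and so, by induction, for all $b\ge b_0$. With Lemma~\ref{lem:two}, this shows that $c_1=\nu(3b_0)+1$ is as required.
\end{proof}

\section{Fans and stacks are short}\label{sec:parallel}

In this section we prove Proposition~\ref{prop:parallel}. We fix a critical graph $G\subset\Sigma$, and the map $q:\Sigma\to X$ of Section~\ref{sec:overview}. A cycle is \emph{short} if its length is at most $W$, and constants may depend on $W$.

\subsection{Corridors}

An \emph{annular corridor} is a closed annulus in a surface. Its \emph{sections} are its simple closed curves that are non-contractible in it. A \emph{pinched corridor} is the image of a closed disk under a map that is injective, except that two boundary points are sent to the same vertex, the \emph{tip}. Its \emph{sections} are the images of the simple arcs between these two points. For example, the span of a fan with at least two cycles is a pinched corridor.

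In a pinched corridor, the words ``disjoint'' and ``interior'' disregard the tip, and all paths avoid the tip. In both cases, a corridor is bounded by a \emph{left} and a \emph{right} section, and any two disjoint sections bound a smaller corridor.

A \emph{gate} of a corridor $A\subset\Sigma$ is a section that meets $G$ only in vertices. Its \emph{order} is the number of these vertices, not counting the tip. We use the usual duality between cuts and curves: if $A$ is bounded by gates or by cycles of $G$, and a set $U$ of vertices meets all paths of $G\cap A$ from left to right, then some gate of $A$ has all its vertices, other than the tip, in $U$.

The corridor $A$ is \emph{linked}, of \emph{width} $w$, if it is bounded by two gates of order $w$ that are joined by $w$ disjoint paths of $G\cap A$. These paths form the \emph{linkage}. In the next lemma, a \emph{block} is a cycle of the fan, or a fan of the stack.

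\begin{lemma}\label{lem:linked}
Consider a fan of short cycles in its span, or a stack of short cycles in its annulus. Assume that each block has at most $M$ cycles, and that there are at least $4^{W+2}a$ cycles in total, with $a\ge2M$. Then this corridor contains a linked corridor of width at most $W$ whose interior contains blocks with at least $a$ cycles in total.
\end{lemma}

\begin{proof}
The blocks are ordered from left to right. Let $I$ be an interval of blocks containing neither the first nor the last one. Let $w(I)$ be the least order of a gate lying strictly between the block preceding $I$ and the block following $I$. Replacing each edge of a cycle of $I$ by a nearby arc shows that $w(I)\le W$.

Assume that $I$ has at least $4a'$ cycles, with $a'\ge2M$. Split it greedily into consecutive intervals $I_1,I_2,I_3$, each with at least $a'$ cycles. If $w(I_1)=w(I_3)=w(I)$, the corresponding gates bound a corridor with $I_2$ in its interior. This corridor has no gate of smaller order, so it is linked, by Menger's theorem. Otherwise, replace $I$ by $I_1$ or $I_3$, so that $w(I)$ increases.

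We start with all blocks but the first and last, which have at least $4^{W+1}a$ cycles. There are at most $W$ replacements, so we succeed with $a'\ge a$.
\end{proof}

\subsection{Sliding}

Let $A$ be a corridor bounded by gates, and $C$ a cycle of $G$ that is a section in its interior. \emph{Left legs} of $C$ are disjoint paths of $G\cap A$, one from each vertex of the left gate other than the tip, that meet $C$ exactly in their last vertices. \emph{Right legs} are defined likewise. In a linked corridor, we always take the legs contained in the linkage.

Assume that $C$ has left and right legs. Let $e$ be an edge in $A$, neither on $C$ nor on a leg, and $\varphi$ a solution for $G-e$. We call $C$ \emph{straight} if $\varphi(C)$ is two-sided, all left legs reach it from one side, and all right legs reach it from the other. In a pinched corridor, we mean here the two sides of the open arc obtained by removing the tip, which always exist.

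\begin{lemma}\label{lem:slide}
The cycle $C$ is not straight.
\end{lemma}

\begin{proof}
Let $Q$ be the part of $G$ outside the interior of $A$, including the vertices of both gates. Let $H\subseteq G-e$ be the union of $Q$, $C$, and the legs. Let $T\subset A$ be a thin corridor around $C$, meeting each leg in a short final segment. If $C$ is straight, then $\varphi|_H$ extends to an embedding $\bar\varphi$ of $H\cup T$ in $S$. As $H\cup T$ deformation retracts onto $H$, the maps $p\bar\varphi$ and $q$ are homotopic on $H\cup T$. So every graph embedded in $H\cup T$, with the map induced by $q$, has a solution.

The closure of $A\setminus T$ consists of two corridors, each crossed by disjoint legs. So we can fill $A$, minus its tip, with disjoint left-to-right arcs forming a product structure, such that each arc meets $T$ in a segment and each leg follows an arc outside $T$. Shrinking the arcs to these segments is an isotopy from the identity of $A$ to a homeomorphism $h:A\to T$. It fixes the tip, and moves the other vertices of the gates along their legs.

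The union of $Q$, of $h(G\cap A)$, and of the parts of the legs outside $T$ is a graph embedded in $H\cup T$, so it has a solution. Contracting these parts of the legs gives $G$ and, by the isotopy, the inherited map is homotopic to $q|_G$. So $G$ has a solution, a contradiction.
\end{proof}

We find straight cycles with the following lemma.

\begin{lemma}\label{lem:five}
Let $A\subset\Sigma$ be a corridor, and let $H\subseteq G\cap A$ contain cycles $C_1,\dots,C_5$ that are sections of $A$, from left to right. Assume that either no two of them share a vertex, or they form a fan with hub $v$. Let $H$ be embedded in a surface $R$ so that these cycles are parallel, as curves or as loops at $v$ respectively. Then, for some $i\in\{2,3,4\}$, all $C_{i-1}$--$C_i$ paths of $H$ reach $C_i$ from one side in $R$, and all $C_{i+1}$--$C_i$ paths reach it from the other. In the case of a fan, paths avoid $v$ and sides are those of $C_i-v$.
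\end{lemma}

\begin{proof}
In $R$, the five cycles are sections of a corridor, in some order. Choose $i\in\{2,3,4\}$ such that $C_i$ is neither first nor last in that order. It has two distinct neighbors in that order, one on each side. In $A$, the interior of a $C_{i-1}$--$C_i$ path lies between these two cycles, so it avoids all five. In $R$, it therefore lies between $C_i$ and one of its neighbors, and this neighbor is $C_{i-1}$. The same holds for $C_{i+1}$.
\end{proof}

\subsection{Fans}

Both proofs below start in the same way. By Lemma~\ref{lem:linked}, it suffices to bound the number of cycles of the blocks interior to a linked corridor $A$ of width $w\le W$. If $q$ sends the sections of $A$ to contractible curves, then $G\cap A$ is, up to isolated vertices, a patch with at most $2W+1$ boundary vertices. It then has $O(1)$ edges, by Proposition~\ref{prop:patch}. So we assume that the sections have non-contractible images.

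Given a solution for $G-e$ and a connected subgraph $H$ of $(G-e)\cap A$, let $N(H)\subseteq S$ be a regular neighborhood of $H$. It is cyclic, so its Euler genus is at most $k+4$. Let $R(H)$ be obtained from it by capping the boundary curves with contractible image. Its size is at most $\sigma=k+4+\lambda$. The restriction of $p$ to $N(H)$ extends to $R(H)$, so the cycles of $H$ that are sections of $A$ are non-contractible in $R(H)$.

\begin{lemma}\label{lem:fan}
There are $M=O(\lambda)$ and $M_0=O(1)$ such that every fan of short cycles has at most $M$ cycles, and has at most $M_0$ cycles if its span lies in an annular corridor $A_0$ such that
\begin{enumerate}
\item $A_0$ is bounded by two gates of order zero, or
\item some gate of $A_0$ meets $G$ exactly in the hub.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the hub, and $C_1,\dots,C_a$ the cycles interior to the linked pinched corridor $A$, from left to right, with $a\ge2$. Let $e$ be an edge of $C_1$ at $v$; it is not on the linkage. Take a solution for $G-e$. By Lemma~\ref{lem:slide}, none of $C_2,\dots,C_a$ is straight. In particular $w\ge1$.

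Let $H$ be the union of these cycles and the linkage. In $R(H)$, the cycles fall into at most $3(1+\sigma)$ classes of parallel loops at $v$, by Lemma~\ref{lem:euler}. A left leg of a cycle meets all earlier cycles, and a right leg meets all later ones. So, by Lemma~\ref{lem:five}, a class with five members would contain a straight cycle. Hence $a\le1+12(1+\sigma)=O(\lambda)$.

In case~1, the cycles $C_2,\dots,C_a$ are one-sided in the solution, by Lemma~\ref{lem:slide} applied to $A_0$, where there are no legs. So they remain non-contractible when all boundary curves of $N(H)$ are capped. The resulting surface has size at most $k+5$, and the same argument gives $a=O(1)$.

In case~2, let $\delta$ be the gate. Two sections of an annulus that meet in a single point do not cross, and bound an open disk. So, after discarding at most half of the cycles of the fan before choosing $A$, we may assume that they all lie to the left of $\delta$. The left gate of $A$ and $\delta$ then bound a pinched corridor with tip $v$, in which $\delta$ has order zero. In this corridor, each $C_i$ has the same left legs as before, and no right legs. By Lemma~\ref{lem:slide}, for each $i\ge3$, two left legs reach $C_i-v$ from different sides. Their final parts, starting on $C_{i-1}$, together with paths of $C_{i-1}-v$ and $C_i-v$, form a cycle $D_i\subseteq H$ with $C_i\cdot D_i=1$. This cycle avoids $C_j$ for $j>i$. By Lemma~\ref{lem:triangular}, $a-2\le k+4$.
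\end{proof}

\subsection{Stacks}

The same counting bounds the number of fans in a stack, which would give $O(\lambda^2)$ cycles. To save a factor $\lambda$, we treat all the fans within a single solution.

\begin{proof}[Proof of Proposition~\ref{prop:parallel}]
Fans are handled by Lemma~\ref{lem:fan}. For a stack, let $F_1,\dots,F_n$ be the fans interior to the linked annular corridor $A$, from left to right. As $M=O(\lambda)$, it suffices to show that they have $O(\lambda)$ cycles, and we may assume that $n\ge4$. The linkage has no cycle, so it misses some edge $e$ of $F_1$. Take a solution for $G-e$. By Lemma~\ref{lem:slide}, no cycle of $F_2,\dots,F_n$ is straight.

If $w=0$, all these cycles are one-sided, so $n\le\lambda$. By case~1 of Lemma~\ref{lem:fan}, there are at most $\lambda M_0$ cycles. So assume that $w\ge1$. Let $H$ be the component of $(G-e)\cap A$ containing the linkage and $F_2,\dots,F_n$. Choose one cycle in each of these fans. By Lemma~\ref{lem:five}, no five of them are parallel in $R(H)$. So $n\le1+12\sigma$, by Lemma~\ref{lem:euler}.

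For $3\le i\le n-1$, call $F_i$ \emph{left-crossed} if it has a cycle $C$ such that $C\cdot D=1$ in the solution, for some cycle $D$ of $H$ that has no point strictly to the right of $C$ in $A$. We allow $D=C$. Such a cycle $D$ avoids $F_j$ for $j>i$. So, by Lemma~\ref{lem:triangular} in $N(H)$, at most $k+4$ fans are left-crossed. The same holds for \emph{right-crossed} fans, defined symmetrically. Discard the left-crossed and right-crossed fans, the fans $F_1,F_2,F_n$, and the fans with at most $M_0$ cycles. This discards at most $(2k+11)M+nM_0=O(\lambda)$ cycles.

In $R(H)$, the remaining cycles fall into at most $3(n+\sigma)=O(\lambda)$ classes of parallel loops at their hubs. It remains to show that no class has five members. Assume otherwise. These five cycles belong to one fan, with hub $v$. Let $C$ be the one given by Lemma~\ref{lem:five}. It is two-sided, as its fan is not left-crossed.

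No gate of $A$ avoids $G$, as $w\ge1$. No gate meets $G$ exactly in $v$, by case~2 of Lemma~\ref{lem:fan}. So, in the corridor between the last cycle of $F_2$ and the first cycle of $F_n$, some path $J$ of $G$ goes from left to right and avoids $v$. It lies in $H$. Let $J^-$ be its part up to its first vertex on $C$, and $J^+$ its part from its last vertex on $C$. By Lemma~\ref{lem:five}, they meet $C$ from different sides in the solution.

Every left leg of $C$ meets $F_2$, which is connected and disjoint from $C$. If a left leg and $J^-$ reached $C$ from different sides, their union with $F_2$ and $C$ would contain a cycle $D$ with $C\cdot D=1$, and the fan of $C$ would be left-crossed. So all left legs reach $C$ from the side of $J^-$. Symmetrically, all right legs reach it from the side of $J^+$. Hence $C$ is straight, a contradiction.
\end{proof}

\section{Critical graphs have many short cycles}\label{sec:cycles}

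In this section we derive Proposition~\ref{prop:bouquets} from Proposition~\ref{prop:patch}. We fix a critical graph $G\subset\Sigma$, with edge set $E$. It has no isolated vertex, so it has at most $2|E|$ vertices.

We use two separator theorems. An $n$-vertex graph of Euler genus $g$ becomes planar after the deletion of $O(\sqrt{gn})$ vertices~\cite{DV}. For every $\varepsilon>0$, an $n$-vertex planar graph has a set of at most $\varepsilon n$ vertices whose deletion leaves components of size bounded in terms of $\varepsilon$~\cite{LT}.

\begin{lemma}\label{lem:short}
For some $W=O(1)$, there is a set $\mathcal C$ of edge-disjoint cycles of $G$, non-contractible in $\Sigma$ and of length at most $W$, such that $|E|=O(|\mathcal C|+s)$.
\end{lemma}

\begin{proof}
By the separator theorems, there are $r=O(1)$ and a set $Z_0$ of at most $|E|/(26c_1)+O(s)$ vertices such that each component of $G-Z_0$ has at most $r$ vertices. Let $W=2r+2$, and let $\mathcal C$ be a maximal set of edge-disjoint non-contractible cycles of length at most $W$. Let $Z$ consist of $Z_0$ and the vertices of these cycles.

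The edges outside these cycles are partitioned into \emph{bridges}: single edges with both ends in $Z$, and components of $G-Z$ with their edges to $Z$. The vertices of a bridge in $Z$ are its \emph{attachments}. We form \emph{parts} as follows. A bridge with at least three attachments is a part. For each set of at most two vertices, the union of the bridges with exactly these attachments, if any, is a part. Every cycle in a part has length at most $2r+2$, so it is contractible, by maximality of $\mathcal C$. Hence each part is a patch, whose boundary consists of attachments.

We count the attachments of the parts with Lemma~\ref{lem:euler}. Let $z=|Z|+s+2$. If $n$ bridges have at least three attachments each, and $d$ in total, then contracting their components gives $3n\le d\le2(z+n)$, so $d\le6z$. The parts with two attachments give a simple graph on $Z$ embedded in $\Sigma$, so there are at most $3z$ of them. At most $z$ parts have one attachment. The total is at most $13z$. By Proposition~\ref{prop:patch},
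\[
|E|\le W|\mathcal C|+13c_1\bigl(|Z_0|+W|\mathcal C|+s+2\bigr)\le|E|/2+O(|\mathcal C|+s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bouquets}]
Take $\mathcal C$ and $W$ from Lemma~\ref{lem:short}, and let $n=|\mathcal C|$ and $t=2c_1W$. The \emph{load} of a vertex is the number of cycles of $\mathcal C$ through it. Let $L_0=1$ and $L_{i+1}=12tW^2L_i$. The loads on one cycle meet at most $W$ of the intervals $[L_i,L_{i+1})$ with $0\le i<2W$. So, for some such $i$, at least $n/2$ cycles have only \emph{light} vertices, of load less than $L_i$, and \emph{heavy} vertices, of load at least $L_{i+1}$. Among them, greedily select at least $n/(2WL_i)$ cycles, no two of which share a light vertex. There are $h\le Wn/L_{i+1}$ heavy vertices.

In each selected cycle with at least two heavy vertices, choose a path between two distinct heavy vertices whose inner vertices are light. These paths are the edges of a loopless graph on the heavy vertices, embedded in $\Sigma$. They fall into at most $3(h+s+2)$ parallel classes. A class with at least two paths lies in a closed disk bounded by two of them. The part of $G$ in this disk is a patch with at most $2W$ boundary vertices, so the class has at most $t$ paths. Hence the number of selected cycles with at least two heavy vertices is at most
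\[
3t(h+s+2)\le\frac{n}{4WL_i}+3t(s+2).
\]
The other selected cycles have at most one heavy vertex each, so they form disjoint bouquets. Their number $m$ is at least $n/(4WL_i)-3t(s+2)$. So $n=O(m+s)$, and $|E|=O(m+s)$.
\end{proof}

\paragraph*{AI Statement}

This paper, including its proofs, was produced by an AI system.

\appendix

\section{Obstructions can have quadratic size}\label{app:lower}

We use $n$ paths carrying loops. Each can be drawn in two ways (Figure~\ref{fig:lower}). The nested drawing works for any number of loops, but needs a special hole, and there are only $n-1$ of these. The spread drawing needs two ordinary holes per loop.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,fill,inner sep=1.1pt}]
\foreach \r in {0.25,0.6,0.8,1.0} {\draw (0,0) circle (\r); \node[vtx] at (\r,0) {};}
\draw (0.25,0)--(1.4,0); \draw (1.65,0) circle (0.25); \node[vtx] at (1.4,0) {};
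\foreach \x in {0,-0.42,1.65} \fill[gray!60] (\x,0) circle (0.08);
\node at (0.4,-1.4) {(a)};
\draw (4,0)--(7.2,0); \draw (3.75,0) circle (0.25); \draw (7.45,0) circle (0.25);
\foreach \x in {3.75,7.45} \fill[gray!60] (\x,0) circle (0.08);
\foreach \x in {4.8,5.6,6.4} {\draw (\x,0.32) circle (0.32);
  \fill[gray!60] (\x-0.13,0.34) circle (0.08); \fill[gray!60] (\x+0.13,0.34) circle (0.08);}
\foreach \x in {4,4.8,5.6,6.4,7.2} \node[vtx] at (\x,0) {};
\node at (5.6,-1.4) {(b)};
\end{tikzpicture}
\caption{A nested drawing (a) and a spread drawing (b) of the same graph. Holes are gray.}
\label{fig:lower}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S$ be a disk with $6n-1$ holes, each with a \emph{value}. There are $n-1$ holes of value $0$, one hole of each value $1,\dots,3n$, and two holes of each value $3n+1,\dots,4n$. Let $X$ be the torus, and let $p$ send the counterclockwise boundary of a hole of value $x$ to the class $(1,x)\in\mathbb Z^2$. Up to sign, the class of a simple closed curve gives the number of holes it encloses and the sum of their values.

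Let $G$ be the disjoint union of graphs $G_1,\dots,G_n$, each a path with $3n+2$ vertices and a loop at every vertex. The map $f$ is constant on the paths. It sends the two \emph{end} loops of $G_i$ to the class $(1,3n+i)$, and its $3n$ \emph{middle} loops to the class $(2,3n+i)$.

Assume that $f$ has a solution. Each middle loop of $G_i$ encloses exactly two holes, and there are fewer than $6n$ holes, so two of these loops are nested. The outer one then encloses one end of the path, and so an end loop. Hence its two holes have values $3n+i$ and $0$. As there are only $n-1$ holes of value $0$, two such loops, from $G_i$ and $G_j$ with $i\ne j$, enclose a common hole. They are disjoint, hence nested, so they enclose the same two holes, a contradiction.

Now let $G'\subseteq G$ have fewer than $n^2$ topological vertices. Some $G_i$ contains fewer than $n$ of them. For each $j\ne i$, draw $G_j$ as in Figure~\ref{fig:lower}(a), using the two holes of value $3n+j$ and its own hole of value $0$. The pairs of values $\{x,3n+i-x\}$, for $2n<x\le3n$, give $n$ disjoint pairs of further holes. Draw $G'\cap G_i$ as in Figure~\ref{fig:lower}(b), with its end loops around the holes of value $3n+i$, and with each middle loop based at a topological vertex around its own pair. Its other middle loops are components of $G'$; draw them concentrically around an unused pair. Such a drawing exists because homeomorphisms of $S$ can permute the holes arbitrarily. Orient all loops counterclockwise. Each then has the prescribed class and, as $\pi_1(X)$ is abelian, we get a solution for $f|_{G'}$.
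\end{proof}

\section{Homology and symmetry are constraints}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:homology}]
Let $X$ be the torus of dimension $2g$, and let $p:S\to X$ induce an isomorphism on $H_1(\cdot;\mathbb Z)$. Two maps from a graph to $S$ are homologous if and only if their compositions with $p$ are homotopic. Two curves crossing once are not null-homologous, so $p$ has null genus zero.

Let $N$ be a cyclic subsurface. For each component of its complement, take all its boundary curves but one. Together, these curves do not separate $S$, so they are independent in homology, and there is at most one of them. So at most two boundary curves of $N$ are non-separating, and $\lambda\le3$. Theorem~\ref{thm:refined} gives the upper bound.

For the lower bound, let $a_1,\dots,a_g$ be the classes of $g$ disjoint simple closed curves that together do not separate $S$. Send $g$ disjoint cycles to the classes $a_1,\dots,a_{g-1}$ and $a_1+\dots+a_{g-1}+2a_g$. Disjoint simple closed curves with independent classes do not separate $S$, so their classes span a direct summand of $H_1(S;\mathbb Z)$. Our classes are independent, and their span contains $2a_g$ but not $a_g$. So this map is not homologous to an embedding. However, any $g-1$ of the classes form, with $a_g$, a basis of $\langle a_1,\dots,a_g\rangle$, and thus half of a symplectic basis. Every symplectic automorphism of $H_1(S;\mathbb Z)$ is induced by a homeomorphism~\cite[Chapter~6]{FM}, so these $g-1$ classes are represented by disjoint simple closed curves.
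\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equivariant}]
Let $\Gamma$ be the group, and let $S$ and $G$ be the quotients. Let $X$ be a classifying space of $\Gamma$, and let $p:S\to X$ and $f:G\to X$ classify the $\Gamma$-coverings $\tilde S\to S$ and $\tilde G\to G$. An equivariant embedding of $\tilde G$ in $\tilde S$ exists if and only if some embedding $\varphi:G\to S$ pulls the first covering back to the second, that is, satisfies $p\circ\varphi\simeq f$. The same holds for each subgraph of $G$ and its preimage in $\tilde G$. As $p$ has null genus less than $s$, Theorem~\ref{thm:main} concludes.
\end{proof}

\end{document}
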